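\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\cP}[1]{\textup{(P$_{#1}$)}}
\newcommand{\cU}[1]{\textup{(U$_{#1}$)}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of statistical stability and entropy continuity]{A short proof of statistical stability and continuity of SRB entropy for systems with Gibbs-Markov structures}
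\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves, Carvalho and Freitas proved that the SRB measure and its entropy vary continuously in uniform families of diffeomorphisms with Gibbs-Markov structures. We deduce both conclusions from one elementary inequality for Birkhoff averages of fixed length. Neither the invariant densities nor the Markov partitions of different maps are compared, and two of the six uniformity conditions turn out to be unnecessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An invariant probability measure $\mu$ of a diffeomorphism $f\colon M\to M$ is called \emph{physical} when, for a positive volume set of initial points, the time averages
\[
A_tg=\frac1t\sum_{j=0}^{t-1}g\circ f^j
\]
of every continuous function $g$ converge to $\int g\,d\mu$. The main examples come from \emph{Sinai-Ruelle-Bowen (SRB) measures}: invariant probabilities with a positive Lyapunov exponent almost everywhere and with absolutely continuous conditional measures on Pesin unstable manifolds.

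It is natural to ask whether such a measure, and its entropy, depend continuously on the map. The first property was named \emph{statistical stability} by Alves and Viana \cite{AV}, who obtained it for endomorphisms with suitable induced maps. The second was treated in a similar setting in \cite{AOT}. For partially hyperbolic diffeomorphisms see \cite{Va}. The entropy of an SRB measure is the integral of the logarithm of the unstable Jacobian \cite{LY}, but this function is in general only measurable, so the first property does not formally imply the second. Entropy formulas for inducing schemes are given in \cite{AM}, and the relation between continuity of entropy and of Lyapunov exponents is studied in \cite{BCS,LTTY}.

Alves, Carvalho and Freitas \cite{ACF} established both properties for families of diffeomorphisms carrying the structures introduced by Young \cite{Yo}. Their proof, which extends their earlier argument for H\'enon maps \cite{ACFh}, is the only one we know. It passes to quotient maps, proves that the invariant densities converge, lifts the convergence back by matching the cylinders of nearby maps, and then makes a separate comparison of the quotient Jacobians to handle the entropy.

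In this work we avoid all of these steps. By invariance, an observable has the same integral as its time average of any fixed length $t$. This average is almost constant on stable leaves, so bounded distortion controls its integral by an integral over one unstable disk (Lemma~\ref{le.key}). On that disk, and for fixed $t$, the average depends continuously on the map. This is true even for the logarithm of the unstable Jacobian, whose average is just the volume growth rate of the disk. We let the maps converge first, and then apply the ergodic theorem to the limit map.

Replacing an asymptotic quantity by a finite-time one is an old device. It underlies the fact that ergodicity is a $G_\delta$ property \cite{OU}, and a version for transfer operators is used for statistical stability in \cite{Ga}. Section~\ref{se.srb} follows the averaging construction of \cite{Yo} and the classical argument of Hopf.

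Two facts from Pesin theory, each about a single map, are treated as standard in \cite[Section~2.3 and Remark~1.2]{ACF}: that the unstable leaves are Pesin unstable manifolds, and that the stable holonomy to nearby disks is absolutely continuous. A reader who grants them will find the proof complete at the end of Section~\ref{se.ent}. So as not to add any hypothesis, we prove what we need of them in the Appendix, adapting Ma\~n\'e's proof of the entropy formula \cite{Ma}.

The motivating example is the family of H\'enon maps $f_{a,b}(x,y)=(1-ax^2+y,bx)$ with $(a,b)$ in the set $\mathcal{BC}$ of Benedicks-Carleson parameters \cite{BC}. Benedicks and Young showed that each of them has a unique SRB measure $\mu_{a,b}$ \cite{BY93} and a Gibbs-Markov structure \cite{BY00}.

\subsection{Gibbs-Markov structure}

We recall the setting of \cite{ACF}. Let $f$ be a $C^k$ diffeomorphism, $k\ge2$, of a Riemannian manifold $M$. As in the proofs of \cite{ACF}, we take $M$ compact; for H\'enon maps one works in a compact part of the plane. The Riemannian measure on a submanifold $\gamma$ is denoted by $\leb_\gamma$.

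An \emph{unstable leaf} is a $C^1$ embedded closed disk $\gamma$ such that $\dist(f^{-j}x,f^{-j}y)\to0$ as $j\to\infty$ for all $x,y\in\gamma$. \emph{Stable leaves} are defined using forward iterates. A family of leaves is \emph{continuous} if they are pairwise disjoint and depend continuously, in the $C^1$ topology, on a parameter in a compact set.

\begin{definition}
A set $\Lambda$ has a \emph{hyperbolic product structure} if $\Lambda=(\bigcup\Gamma^u)\cap(\bigcup\Gamma^s)$, where $\Gamma^u$ and $\Gamma^s$ are continuous families of unstable and stable leaves of complementary dimensions, and each stable leaf crosses each unstable leaf at exactly one (interior) point, at an angle bounded away from zero. Replacing $\Gamma^s$ by a continuous subfamily gives an \emph{$s$-subset}, and replacing $\Gamma^u$ gives a \emph{$u$-subset}.
\end{definition}

For $x\in\Lambda$ we write $\gamma^u(x)$ and $\gamma^s(x)$ for the leaves through $x$, and
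\[
J^t(x)=\big|\det Df^t|_{T_x\gamma^u(x)}\big|.
\]
We call $\Lambda$ a \emph{Gibbs-Markov structure} if the following hold for some $C>0$ and $0<\beta<1$.
\begin{itemize}
\item[\cP0] $\leb_\gamma(\Lambda\cap\gamma)>0$ for all $\gamma\in\Gamma^u$.
\item[\cP1] There are disjoint $s$-subsets $\Upsilon_1,\Upsilon_2,\dots$ covering $\leb_\gamma$-almost all of $\Lambda\cap\gamma$ for each $\gamma\in\Gamma^u$, and positive integers $\tau_i$, each value being taken finitely often, such that $f^{\tau_i}(\Upsilon_i)$ is a $u$-subset and, for $x\in\Upsilon_i$,
\[
f^{\tau_i}(\gamma^s(x))\subset\gamma^s(f^{\tau_i}x),\qquad f^{\tau_i}(\gamma^u(x))\supset\gamma^u(f^{\tau_i}x).
\]
\end{itemize}
On $\Upsilon_i$ put $R=\tau_i$ and $F=f^{\tau_i}$. Let $s(x,y)$ be the first $j\ge0$ for which $F^jx$ and $F^jy$ belong to different sets $\Upsilon_i$.
\begin{itemize}
\item[\cP2] $\dist(f^jx,f^jy)\le C\beta^j$ for $y\in\gamma^s(x)$ and $j\ge1$.
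\item[\cP3] (a) For $x,y\in\Lambda$ on the same stable leaf, the ratio $J^t(x)/J^t(y)$ has a positive limit $v(x,y)$, and its logarithm differs from $\log v(x,y)$ by at most $C\beta^t$ for all $t\ge0$.

\noindent (b) The stable holonomy $\Theta\colon\Lambda\cap\gamma'\to\Lambda\cap\gamma$ between unstable leaves is absolutely continuous, and $\Theta_*\leb_{\gamma'}$ has density $v(x,\Theta^{-1}x)$ with respect to $\leb_\gamma$.

\noindent (c) The logarithms of this density at $x$ and $y$ differ by at most $C\beta^{s(x,y)}$.
\item[\cP4] $\log\big(J^R(x)/J^R(y)\big)\le C\beta^{s(Fx,Fy)}$ for $x,y$ in the same $\Upsilon_i$ and on the same unstable leaf.
\end{itemize}
We use \cP3 only through two consequences: the holonomies $\Theta$ have Jacobians in $[e^{-C},e^C]$, and
\begin{equation}\label{eq.J}
|\log J^t(x)-\log J^t(y)|\le2C\qquad\text{for } y\in\Lambda\cap\gamma^s(x),\ t\ge0.
\end{equation}

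\subsection{Uniform families}

Let $\F$ be a family of $C^k$ diffeomorphisms, with the $C^k$ topology, each having a Gibbs-Markov structure. Along a sequence $f_n\to f_0$ in $\F$, an index $n$ marks the objects associated with $f_n$.

\begin{definition}
The family $\F$ is \emph{uniform} if the following conditions hold for every such sequence.
\begin{itemize}
\item[\cU0] The constants $C$ and $\beta$ are the same for all maps in $\F$.
\item[\cU1] There are leaves $\hat\gamma_n\in\Gamma^u_n$, $n\ge0$, with parametrizations $\iota_n\colon D^u\to\hat\gamma_n$ such that $\iota_n\to\iota_0$ in the $C^1$ topology.
\item[\cU2] The sets $\Omega_n=\hat\gamma_n\cap\Lambda_n$ and $\Omega_n^0=\hat\gamma_n\cap\bigcup\Gamma_0^s$ satisfy $\leb_{\hat\gamma_n}(\Omega_n\triangle\Omega_n^0)\to0$.
\item[\cU3] The stable leaves of $\Lambda_n$ approach those of $\Lambda_0$ in the $C^1$ topology.
\item[\cU4] Each cylinder of $F_0$ is approximated in measure by a cylinder of $F_n$ with the same return times.
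\item[\cU5] $\displaystyle\lim_{N\to\infty}\limsup_{n\to\infty}\int_{\Omega_n\cap\{R_n>N\}}R_n\,d\leb_{\hat\gamma_n}=0$.
\end{itemize}
\end{definition}

We never use \cU3 or \cU4, and refer to \cite[Definition~3]{ACF} for their exact form. Applying \cU5 to constant sequences shows that the return time of every $f\in\F$ is integrable on one unstable leaf, and hence on all of them by \cP3.

\subsection{Statement of results}

\begin{maintheorem}\label{th.A}
Let $\F$ be a uniform family in which every map $f$ has a unique SRB measure $\mu_f$. Then
\begin{enumerate}
\item $f\mapsto\mu_f$ is continuous in the weak* topology;
\item $f\mapsto h_{\mu_f}(f)$ is continuous.
\end{enumerate}
Both conclusions remain true if \cU3 and \cU4 are dropped from the hypotheses.
\end{maintheorem}

The first assertion, with its two items, is the main theorem of \cite{ACF}. For H\'enon maps the hypotheses are verified in \cite{BY00,ACFh}, as listed in \cite[Section~1.3]{ACF}, so we also recover its corollary.

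\begin{maincorollary}
The measure $\mu_{a,b}$ and its entropy depend continuously on $(a,b)\in\mathcal{BC}$.
\end{maincorollary}

\section{Induced dynamics and the SRB measure}\label{se.srb}

In this section $f$ is a single map with a Gibbs-Markov structure and integrable return time. Fix $\hat\gamma\in\Gamma^u$, put $\Omega=\hat\gamma\cap\Lambda$, and let $m$ be the normalized restriction of $\leb_{\hat\gamma}$ to $\Omega$. Let $\pi\colon\Lambda\to\Omega$ be the projection along stable leaves. The homeomorphism $x\mapsto(\pi x,\gamma^u(x))$ identifies $\Lambda$ with the compact product $\Omega\times\Gamma^u$.

\subsection{The invariant measure on the structure}

\begin{lemma}\label{le.nu}
Let $K=e^{2C+C/(1-\beta)}$. There are an $F$-invariant probability $\nu$ on $\Lambda$ and a probability $\eta$ on $\Gamma^u$ such that
\begin{equation}\label{eq.prod}
K^{-1}\,m\times\eta\le\nu\le K\,m\times\eta .
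\end{equation}
In particular, $K^{-1}m\le\pi_*\nu\le Km$.
\end{lemma}

\begin{proof}
Put two points of $\Omega$ in the same \emph{$k$-cylinder} $Z$ if they visit the same sets $\Upsilon_i$ at times $0,\dots,k-1$ under $F$, and $F^k$ sends them to the same unstable leaf $\gamma_Z$. By \cP0 and \cP1, the $k$-cylinders form a countable mod $0$ partition of $\Omega$, each of $Z,F(Z),\dots,F^k(Z)$ lies in one unstable leaf, and $F^k$ maps $Z$ bijectively onto $\Lambda\cap\gamma_Z$. By \cP4, the Jacobian of $F^k$ varies on $Z$ by a factor of at most $e^{C/(1-\beta)}$. So the Jacobian of the bijection $\pi\circ F^k\colon Z\to\Omega$ varies by a factor of at most $K$, which gives
\begin{equation}\label{eq.cyl}
K^{-1}m(Z)\,m\times\delta_{\gamma_Z}\le F^k_*(m|_Z)\le K\,m(Z)\,m\times\delta_{\gamma_Z}.
\end{equation}
Summing over $Z$ and averaging over $k$, we see that $\nu_q=\frac1q\sum_{k<q}F^k_*m$ satisfies \eqref{eq.prod} with some probability $\eta_q$. Let $(\nu,\eta)$ be a weak* limit of $(\nu_q,\eta_q)$ along a subsequence. Then \eqref{eq.prod} holds.

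The set $\{R\le N\}$ is a finite disjoint union of compact sets $\Upsilon_i$, so $F$ is continuous on it. Its complement has measure at most $Km\{R>N\}$ for $\nu$ and for every $\nu_q$, and this tends to $0$ as $N\to\infty$. By Tietze's extension theorem, it follows that $\int g\circ F\,d\nu_q\to\int g\circ F\,d\nu$ along the subsequence, for every continuous $g$. Since $F_*\nu_q-\nu_q\to0$, the measure $\nu$ is invariant.
\end{proof}

\subsection{Saturation and entropy formula}

As $R=R\circ\pi$, the number $\sigma=\int R\,d\nu$ lies in $[1,\infty)$. The formula
\begin{equation}\label{eq.mu}
\int\psi\,d\mu=\frac1\sigma\int\sum_{j<R}\psi\circ f^j\,d\nu
\end{equation}
defines an $f$-invariant probability $\mu$, and $\nu\le\sigma\mu$.

\begin{lemma}\label{le.erg}
The measure $\mu$ is ergodic.
\end{lemma}

\begin{proof}
Let $g$ be continuous, and let $g^+$ and $g^-$ be the upper limits of its forward and backward time averages. They agree $\mu$-almost everywhere, hence $(m\times\eta)$-almost everywhere on $\Lambda$. But $g^+$ is constant on stable leaves and $g^-$ is constant on unstable leaves. By Fubini's theorem $g^+$ is constant $\nu$-almost everywhere. Being invariant, it is constant $\mu$-almost everywhere.
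\end{proof}

Let $E^s$ and $E^{cu}$ be the sums of the Oseledets spaces of $\mu$ with negative and with nonnegative exponents, respectively, and put $\varphi=\log|\det Df|_{E^{cu}}|$.

\begin{proposition}\label{pr.srb}
The measure $\mu$ is an SRB measure, $T_x\gamma^u(x)=E^{cu}(x)$ for $\nu$-almost every $x$, and $h_\mu(f)=\int\varphi\,d\mu$.
\end{proposition}

If the leaves of $\Gamma^u$ are taken to be Pesin unstable manifolds, the first two assertions are immediate from \eqref{eq.prod}, and the third is the entropy formula \cite{LY}. A proof from \cP0--\cP4 alone is given in Section~\ref{ss.proof}.

\section{Statistical stability}\label{se.stab}

\subsection{A finite-time inequality}

We keep the notation of Section~\ref{se.srb}.

\begin{lemma}\label{le.key}
Let $\psi\colon M\to[-L,L]$ and $a\colon\Omega\to\R$ be measurable, and suppose that $|A_t\psi-a\circ\pi|\le\delta$ holds $\nu$-almost everywhere for some $t\ge1$. Then, for every $N\ge1$,
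\[
\Big|\int\psi\,d\mu\Big|\le N\Big(K\int|a|\,dm+\delta+\frac{2LN}{t}\Big)+KL\int_{\{R>N\}}R\,dm .
\]
\end{lemma}

\begin{proof}
By invariance, \eqref{eq.mu} and $\sigma\ge1$,
\[
\Big|\int\psi\,d\mu\Big|=\Big|\int A_t\psi\,d\mu\Big|\le\int\sum_{j<R}|A_t\psi\circ f^j|\,d\nu .
\]
The sum is always at most $LR$. Where $R\le N$ it is at most $N(|a|\circ\pi+\delta+2LN/t)$, because $|A_t\psi\circ f^j-A_t\psi|\le2Lj/t$. Both bounds are functions of $\pi x$, and $\pi_*\nu\le Km$.
\end{proof}

\subsection{Convergence on the reference leaf}

From now on $\F$ is as in Theorem~\ref{th.A} and $f_n\to f_0$ in $\F$. Applying Section~\ref{se.srb} to $f_n$ and $\hat\gamma_n$ gives $m_n,\pi_n,\nu_n,\mu_n$ and $\varphi_n$. By \cU0 the constant $K$ does not depend on $n$. By Proposition~\ref{pr.srb} and uniqueness, $\mu_n=\mu_{f_n}$.

The absolute continuity of the stable holonomy of $f_0$ gives
\begin{equation}\label{eq.mass}
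\liminf_{n\to\infty}\leb_{\hat\gamma_n}(\Omega_n^0)>0;
\end{equation}
see Section~\ref{ss.mass}. By \cU2, also $\kappa=\liminf_n\leb_{\hat\gamma_n}(\Omega_n)>0$. So \cU5 holds for the normalized measures:
\begin{equation}\label{eq.tail}
\varepsilon_N:=\limsup_{n\to\infty}\int_{\{R_n>N\}}R_n\,dm_n\longrightarrow0\qquad\text{as }N\to\infty.
\end{equation}

\begin{lemma}\label{le.leaf}
Put $D=\leb_{\hat\gamma_0}(\Omega_0)/\kappa$. If $a_n\colon\hat\gamma_n\to\R$ are continuous and $a_n\circ\iota_n\to a_0\circ\iota_0$ uniformly, then
\[
\limsup_{n\to\infty}\int|a_n|\,dm_n\le D\int|a_0|\,dm_0 .
\]
\end{lemma}

\begin{proof}
The set $S=\bigcup\Gamma_0^s$ is compact, so $\limsup_n\I_S\circ\iota_n\le\I_S\circ\iota_0$ pointwise. The Jacobians of $\iota_n$ converge uniformly. Fatou's lemma on $D^u$ therefore gives
\[
\limsup_{n\to\infty}\int_{\Omega_n^0}|a_n|\,d\leb_{\hat\gamma_n}\le\int_{\Omega_0}|a_0|\,d\leb_{\hat\gamma_0}.
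\]
By \cU2 we may replace $\Omega_n^0$ with $\Omega_n$. It remains to normalize.
\end{proof}

\subsection{Continuity of the SRB measures}

The next statement yields both parts of Theorem~\ref{th.A}. In it, the averages of $\phi_n$ are taken along the orbits of $f_n$.

\begin{proposition}\label{pr.conv}
Let $\phi_n\colon M\to\R$, $n\ge0$, be uniformly bounded measurable functions. Suppose that there are continuous functions $a_{n,t}\colon\hat\gamma_n\to\R$ and numbers $\delta_t\to0$ such that, for each $t\ge1$,
\begin{enumerate}
\item[(i)] $|A_t\phi_n-a_{n,t}\circ\pi_n|\le\delta_t$ holds $\nu_n$-almost everywhere, for all $n\ge0$;
\item[(ii)] $a_{n,t}\circ\iota_n\to a_{0,t}\circ\iota_0$ uniformly as $n\to\infty$.
\end{enumerate}
Then $\int\phi_n\,d\mu_n\to\int\phi_0\,d\mu_0$.
\end{proposition}

\begin{proof}
Subtracting one constant from all the $\phi_n$ and $a_{n,t}$, we may assume that $\int\phi_0\,d\mu_0=0$. Let $L$ be a common bound for the $|\phi_n|$. Lemmas~\ref{le.key} and~\ref{le.leaf} give, for all $t$ and $N$,
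\begin{equation}\label{eq.final}
\limsup_{n\to\infty}\Big|\int\phi_n\,d\mu_n\Big|\le N\Big(KD\int|a_{0,t}|\,dm_0+\delta_t+\frac{2LN}t\Big)+KL\varepsilon_N .
\end{equation}
Since $m_0\le K(\pi_0)_*\nu_0$ and $\nu_0\le\sigma_0\mu_0$, we have by (i)
\[
\int|a_{0,t}|\,dm_0\le K\Big(\sigma_0\int|A_t\phi_0|\,d\mu_0+\delta_t\Big).
\]
This tends to $0$ as $t\to\infty$, by Lemma~\ref{le.erg} and the ergodic theorem. In \eqref{eq.final} let $t\to\infty$, and then let $N\to\infty$ using \eqref{eq.tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.A}\,(1)]
Let $g\colon M\to\R$ be continuous, with modulus of continuity $\omega$. Take $\phi_n=g$ and $a_{n,t}=\frac1t\sum_{j<t}g\circ f_n^j|_{\hat\gamma_n}$. By \cP2 and \cU0, condition (i) holds with
\[
\delta_t=\frac1t\Big(2\|g\|_\infty+\sum_{j=1}^{t-1}\omega(C\beta^j)\Big)\longrightarrow0 .
\]
Condition (ii) holds because $f_n^j\circ\iota_n\to f_0^j\circ\iota_0$ uniformly for each $j$. Hence $\int g\,d\mu_n\to\int g\,d\mu_0$.
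\end{proof}

\section{Entropy continuity}\label{se.ent}

\begin{proof}[Proof of Theorem~\ref{th.A}\,(2)]
Take $\phi_n=\varphi_n$. These functions are uniformly bounded, because the norms of $Df_n^{\pm1}$ are. For $x\in\hat\gamma_n$ put
\[
a_{n,t}(x)=\frac1t\log\big|\det Df_n^t|_{T_x\hat\gamma_n}\big| .
\]
By Proposition~\ref{pr.srb} and the chain rule, $A_t\varphi_n=\frac1t\log J_n^t$ holds $\nu_n$-almost everywhere. So \eqref{eq.J} gives (i) with $\delta_t=2C/t$. Condition (ii) holds because $f_n^t\to f_0^t$ and $\iota_n\to\iota_0$ in the $C^1$ topology. By Propositions~\ref{pr.srb} and~\ref{pr.conv},
\[
h_{\mu_n}(f_n)=\int\varphi_n\,d\mu_n\longrightarrow\int\varphi_0\,d\mu_0=h_{\mu_0}(f_0).\qedhere
\]
\end{proof}

\appendix

\section{Two facts about a single map}

Here we prove Proposition~\ref{pr.srb} and \eqref{eq.mass}, in the notation of Section~\ref{se.srb}.

\subsection{Classical results}

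Let $\lambda^+=\int\varphi\,d\mu$ be the sum of the positive exponents of $\mu$. Fix $\chi>0$ such that every negative exponent is smaller than $-3\chi$. Let $\epsilon>0$ be small compared with $\chi$ and $|\log\beta|$. The following results hold for every ergodic measure of a $C^2$ diffeomorphism.

\smallskip
\noindent\emph{Lyapunov charts} (\cite{LY}, \cite[Chapter~5]{BP}). There is a measurable function $r\colon M\to(0,1]$ with $r(f^{\pm1}x)\ge e^{-\epsilon}r(x)$, and for almost every $x$ a chart centred at $x$, with these properties. The chart sends $B(x,r(x))$ into the unit ball of a product of two Euclidean spaces, which correspond to $E^s(x)$ and $E^{cu}(x)$. Read in the charts, $f^{\pm1}$ differs from its derivative at the origin by an $\epsilon$-Lipschitz map. The derivative of $f$ at the origin is $A^s\times A^{cu}$, with $\|A^s\|\le e^{-2\chi}$, $\|(A^{cu})^{-1}\|\le e^\epsilon$ and $|\det A^{cu}|\ge e^{\lambda^+-O(\epsilon)}$.

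Let $v=(v^s,v^{cu})$ be a tangent vector or a \emph{chord} (a difference of two points) in a chart. The bounds above give directly:
\begin{itemize}
\item[(C1)] $f^{-1}$ preserves the cone $|v^s|\ge|v^{cu}|$, and on it multiplies $|v^s|$ by at least $e^\chi$;
\item[(C2)] $f$ preserves the cone $|v^{cu}|\ge|v^s|$, and on tangent planes of dimension $\dim E^{cu}$ in this cone its Jacobian, measured in the coordinate $v^{cu}$, is at least $e^{\lambda^+-O(\epsilon)}$.
\end{itemize}

\noindent\emph{Stable manifolds} (\cite{Pe,PS}, \cite[Chapters~7 and~8]{BP}). For a suitable choice of $r$, almost every $x$ has a local stable manifold $V(x)$. It is a $C^1$ disk, tangent to $E^s(x)$, which contains every $y$ with $\dist(f^jx,f^jy)\le r(x)\beta^j$ for all $j\ge0$. Almost all of $M$ is covered by countably many compact sets (Pesin blocks), on each of which $V(x)$ varies continuously in the $C^1$ topology. The local holonomy along the disks of one block, between $C^1$ transversals, is absolutely continuous. Its Jacobian is bounded away from $0$ and $\infty$, uniformly for transversals $C^1$ close to a given one.

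\smallskip
\noindent\emph{Ma\~n\'e's lemma} \cite[Lemma~2]{Ma}. If $\rho\colon M\to(0,1]$ and $\log\rho\in L^1(\mu)$, there is a countable partition $\Q$ with $H_\mu(\Q)<\infty$ and $\diam\Q(x)\le\rho(x)$ almost everywhere.

\smallskip
\noindent\emph{Entropy formula} (\cite{Ru}, \cite[Part~I, Theorem~A]{LY}). One has $h_\mu(f)\le\lambda^+$. When $\lambda^+>0$, equality holds if and only if $\mu$ is an SRB measure.

\subsection{Proof of Proposition~\ref{pr.srb}}\label{ss.proof}

Since $C\beta^k\le e^{-\epsilon k}r(x)\le r(f^kx)$ for large $k$, condition \cP2 shows that for $\nu$-almost every $x$
\begin{equation}\label{eq.V}
f^k(\gamma^s(x))\subset V(f^kx)\qquad\text{for all large }k.
\end{equation}
Let $\xi$ be the partition of $\Lambda$ into unstable leaves, and $\nu_x$ the conditional measure of $\nu$ on $\gamma^u(x)$. By \eqref{eq.prod}, $\nu_x$ has bounded density with respect to $\leb_{\gamma^u(x)}$. Below, $c(x)$ denotes positive constants that do not depend on $t$.

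We use the following partitions. Let $G$ be $f$ or $f^{-1}$, and let $P\subset\Lambda$ be a set with $\nu(P)>0$ on which $r\ge r_0>0$. Let $\tau$ be the first return time of $G$ to $P$, and let $\ell$ be $e^\epsilon$ times a Lipschitz constant of $f^{\pm1}$. Put $\rho=r_0\ell^{-\tau}$ on $P$ and $\rho=1$ elsewhere. By Kac's lemma $\log\rho$ is integrable. Take $\Q$ from Ma\~n\'e's lemma and put $\Q_t=\bigvee_{j=0}^tG^{-j}\Q$. For almost every $x\in P$,
\begin{equation}\label{eq.Q}
\Q_t(x)\subset B(x,r_0),\qquad G^j(\Q_t(x))\subset B\big(G^jx,r(G^jx)\big)\quad\text{for }0\le j\le t.
\end{equation}
Indeed, if $i\le j$ is the last time with $G^ix\in P$, then $G^j(\Q_t(x))$ has diameter less than $r_0e^{-\epsilon(j-i)}\le r(G^jx)$.

\smallskip
\noindent\emph{Step 1: $T_x\gamma^u\cap E^s(x)=\{0\}$ for $\nu$-almost every $x$.}
Otherwise take $G=f^{-1}$ and a set $P$ on which this fails. Choose $P$ and $r_0$ so that, in the chart at each $x\in P$, the set $\gamma^u(x)\cap B(x,r_0)$ lies in a graph of slope at most $1/4$ over $T_x\gamma^u$. The lines parallel to a nonzero vector of $T_x\gamma^u\cap E^s(x)$ lift to curves in this graph whose chords satisfy $|v^s|\ge|v^{cu}|$. By (C1) and \eqref{eq.Q}, the atom $\Q_t(x)$ meets each curve in a set of diameter $O(e^{-\chi t})$. Fubini's theorem gives $\nu_x(\Q_t(x))\le c(x)e^{-\chi t}$, and Fatou's lemma gives
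\[
\liminf_{t\to\infty}\frac1t\sum_{j=0}^tH_\nu(f^j\Q\mid\xi)\ge\liminf_{t\to\infty}\frac1tH_\nu(\Q_t\mid\xi)\ge\chi\,\nu(P)>0 .
\]
We get a contradiction by showing that $H_\nu(f^j\Q\mid\xi)\to0$. Choose $x$ with law $\nu$ and then $y$ with law $\nu_x$, and call the joint law $\PP$. Put $X=\Q(f^{-j}x)$, $Y=\Q(f^{-j}y)$ and $B_j=\{X\ne Y\}$. Both $f^{-j}x$ and $f^{-j}y$ have law at most $\sigma\mu$, and their distance tends to $0$ by the definition of an unstable leaf. So $\PP(B_j)\to0$ by Lusin's theorem. As $X$ and $Y$ are independent given $\xi$, and $X=Y$ outside $B_j$,
\[
H(X\mid\xi)=H(X\mid\xi,Y)\le H(X\mid Y)\le H(\I_{B_j})+\int_{B_j}-\log\mu(X)\,d\PP .
\]
Here we used Gibbs' inequality $-\sum p_i\log p_i\le-\sum p_i\log q_i$ for probability vectors. The integrands are uniformly integrable in $j$, because $H_\mu(\Q)<\infty$ and $f^{-j}_*\nu\le\sigma\mu$. So the right-hand side tends to $0$.

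\smallskip
\noindent\emph{Step 2: $T_x\gamma^s=E^s(x)$ and $T_x\gamma^u=E^{cu}(x)$ for $\nu$-almost every $x$.}
By \eqref{eq.V} we have $T_x\gamma^s\subset E^s(x)$. By Step~1 and a dimension count, equality holds and $T_x\gamma^u$ is complementary to $E^s(x)$. By Oseledets' theorem, the angle between $Df^j(T_x\gamma^u)$ and $E^{cu}(f^jx)$ then tends to $0$. Thus the angle $\alpha(x)$ between $T_x\gamma^u$ and $E^{cu}(x)$ satisfies $\alpha\circ F^k\to0$ almost everywhere. Since $\nu$ is $F$-invariant, $\alpha=0$ almost everywhere.

\smallskip
\noindent\emph{Step 3: $h_\mu(f)\ge\lambda^+$.}
Take $G=f$. By Step~2 we may choose $P$ with $\nu(P)>1-\epsilon$, and $r_0$, so that for $x\in P$ the chords of $\gamma^u(x)\cap B(x,r_0)$ satisfy $|v^{cu}|\ge|v^s|$. Consider the map sending $y\in\gamma^u(x)\cap\Q_t(x)$ to the $cu$-coordinate of $f^ty$ in the chart at $f^tx$. By (C2) and \eqref{eq.Q}, it is injective, takes values in the unit ball, and has Jacobian at least $c(x)e^{t(\lambda^+-O(\epsilon))}$. Hence $\nu_x(\Q_t(x))\le c(x)e^{-t(\lambda^+-O(\epsilon))}$. By Fatou's lemma and Gibbs' inequality,
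\[
\lambda^+-O(\epsilon)\le\liminf_{t\to\infty}\frac1tH_\nu(\Q_t\mid\xi)\le\lim_{t\to\infty}\frac1t\int-\log\mu(\Q_t(x))\,d\nu=h_\mu(f,\Q).
\]
The last equality is the Shannon-McMillan-Breiman theorem in $L^1(\mu)$, together with $\nu\le\sigma\mu$. Now let $\epsilon\to0$.

\smallskip
\noindent\emph{Step 4: $\lambda^+>0$.}
Let $p=K^{-1}\min\{m(\Upsilon_1),m(\Upsilon_2)\}$, which is positive by \cP0 and \cP1. By \eqref{eq.cyl}, each of $F^{-k}\Upsilon_1$ and $F^{-k}\Upsilon_2$ occupies at least a fraction $p$ of any $k$-cylinder. Each $(k+1)$-cylinder misses one of these two sets, so all $k$-cylinders have measure at most $(1-p)^k$. By the distortion bound in Lemma~\ref{le.nu} and by \eqref{eq.J}, the unstable Jacobian of $F^k$ is at least a constant times $(1-p)^{-k}$. By Step~2 and \eqref{eq.mu}, the $\nu$-integral of its logarithm is $k\sigma\lambda^+$. Hence $\sigma\lambda^+\ge-\log(1-p)>0$.

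\smallskip
Steps 3 and 4 and the entropy formula show that $h_\mu(f)=\lambda^+$ and that $\mu$ is an SRB measure. \qed

\subsection{Proof of \eqref{eq.mass}}\label{ss.mass}

Apply the above to $f=f_0$. By \eqref{eq.prod} and Fubini's theorem, we can find a leaf $\gamma\in\Gamma_0^u$, a compact set $B\subset\gamma\cap\Lambda_0$ of positive measure and small diameter, and an integer $k$, such that $f^k(B)$ lies in one Pesin block and $f^k(\gamma^s(x))\subset V(f^kx)$ for all $x\in B$. By Step~2 these two disks have the same dimension. By \cP3, the set $\pi_0(B)\subset\hat\gamma_0$ has positive measure.

For large $n$, by transversality, each leaf $\gamma^s(x)$ with $x\in B$ crosses $\hat\gamma_n$ near $\pi_0x$. This defines a map $\pi_0(B)\to\Omega_n^0$. Conjugated by $f^k$, it is the holonomy along the disks of the block from a piece of $f^k(\hat\gamma_0)$ to a piece of $f^k(\hat\gamma_n)$. By \cU1 these transversals converge in the $C^1$ topology, so the Jacobian of the holonomy is bounded below uniformly for large $n$. Since $k$ is fixed, there is $c>0$ such that $\leb_{\hat\gamma_n}(\Omega_n^0)\ge c\,\leb_{\hat\gamma_0}(\pi_0B)$ for all large $n$. \qed

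\end{document}
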